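\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\td}{\widetilde{d}}
\newcommand{\bs}{\overline{\ast}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[Homotopy invariance of the basic signature]{A short proof of the homotopy invariance of the basic signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Habib and Richardson that the basic signature of a Riemannian foliation, taut or not, is a foliated homotopy invariant. We show that for a foliated map of nonzero degree between Riemannian foliations of equal codimension, the basic component of the leafwise Jacobian never vanishes and intertwines the twisted differentials. It follows that the signature and the \'Alvarez class are preserved as soon as there are foliated maps of nonzero degree in both directions.
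\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A transversally elliptic operator on a Riemannian foliation of a closed manifold has a finite index on basic sections, and A.~El Kacimi asked in \cite{EK} for a topological interpretation of this index. Index formulas have since been obtained in \cite{BKR} and \cite{GorLott}. For the basic signature operator, one also wants to know that the index is a homotopy invariant, as it is for manifolds.

M.~Benameur and A.~Rey-Alcantara proved this for taut foliations in \cite{BenRA}. Without tautness, basic cohomology need not satisfy Poincar\'e duality. G.~Habib and K.~Richardson restored duality in \cite{HabRic2} by means of the differential $\td=d-\frac12\kappa_b\wedge$, where $\kappa_b$ is the basic component of the mean curvature form. In \cite{HR} they proved that the resulting signature is a foliated homotopy invariant. The main obstacle is that $\td$ depends on the metric, so pullbacks do not commute with it. Their proof establishes homotopy invariance and twisted Poincar\'e duality for basic Lichnerowicz cohomology with an arbitrary twist. It also uses the smoothing of foliated homotopies from \cite{ALMa} and the tenseness theorem of D.~Dom\'inguez \cite{Dom}. A separate deformation argument shows that the signature is independent of the metric.

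The proof given here needs none of these steps, because the factor that corrects the pullback can be written down. Let $f:(M,\F)\to(M',\F')$ be a foliated map of nonzero degree between Riemannian foliations of equal codimension, and let $r$ be the basic component of its Jacobian along the leaves. Stokes' theorem gives
\[
dr=r\,(\kappa_b-f^*\kappa_b'),
\]
so $r$ is either identically zero or nowhere zero, and the degree rules out the first case. Then $|r|^{1/2}f^*$ commutes with the twisted differentials and multiplies the intersection form by $\pm\deg f$. The theorem follows by counting dimensions. Apart from Rummler's formula and elementary topology, we quote only the two theorems on which the definition of the signature rests: the decomposition theorem of J.~A.~\'Alvarez L\'opez that defines $\kappa_b$, and the Hodge theorem for $\td$. Each concerns a single foliation with a fixed metric.

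The closest precedent for the formula above is \cite[(5.9)]{Al}, where \'Alvarez L\'opez compares two metrics on one foliation through the basic component of the ratio of their leafwise volume forms. This is the case $f=\mathrm{Id}$, in which the Jacobian is positive. For finite coverings, the naturality of $[\kappa_b]$ is \cite[Lemma 14]{Noz}. Our observation is that the formula holds for maps whose Jacobian may vanish and change sign. The intersection form on $\td$-closed forms is taken from \cite{HR}, and the final dimension count is the classical one for maps of nonzero degree between manifolds.

Section \ref{prelim} fixes notation and states the quoted results. Section \ref{main} contains the proof: a Stokes formula (Lemma \ref{stokes}), the equation for $r$ (Proposition \ref{jacobian}), and the invariance of the signature (Theorem \ref{mainthm}). The last of these is stronger than the theorem of \cite{HR}. It uses homotopies only to know that degrees are nonzero, so they need not respect the foliations.

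\section{Preliminaries}\label{prelim}

\subsection{Riemannian foliations}

Throughout, $M$ is a closed connected manifold of dimension $n=p+q$, and $\F$ is a transversally oriented Riemannian foliation of codimension $q$ with an arbitrary bundle-like metric; see \cite{To}. Disconnected manifolds are treated one component at a time. Primes denote the corresponding objects on a second such foliation $(M',\F')$.

Put $L=T\F$ and $Q=L^\perp$. The spaces $\Omega^{u,v}(M)=\Gamma(\Lambda^uQ^*\otimes\Lambda^vL^*)$ give a bigrading of forms, under which $d=d_{0,1}+d_{1,0}+d_{2,-1}$. Let $\I$ be the ideal of forms that vanish on the leaves. Its powers are
\[
\I^k=\bigoplus_{u\ge k}\Omega^{u,*}(M),\qquad\text{so that}\qquad \I^{q+1}=0 .
\]
A form $\alpha$ is \textbf{basic} if $X\lrcorner\alpha=X\lrcorner d\alpha=0$ for all $X\in\Gamma(L)$. The space $\Omega^k(M,\F)$ of real basic $k$-forms lies in $\I^k$.

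We do not assume that $M$ is orientable. Let $\oo$ be its flat orientation line bundle, which the reader may ignore in the oriented case. We use the notation above for $\oo$-valued forms as well. Let $\nu\in\Omega^q(M,\F)$ be the transverse volume form. The \textbf{characteristic form} $\chi$ is the $\oo$-valued form of type $(0,p)$ for which $\nu\wedge\chi$ is the Riemannian density. The transversal Hodge star $\bs$ preserves basic forms, and the $L^2$ product of basic $k$-forms is
\[
\langle\alpha,\beta\rangle=\int_M\alpha\wedge\bs\beta\wedge\chi .
\]
The \textbf{mean curvature form} $\kappa\in\Omega^{1,0}(M)$ of the leaves satisfies Rummler's formula \cite{Rum}, \cite{To}:
\begin{equation}\label{rummler}
d\chi\equiv-\kappa\wedge\chi \pmod{\I^2}.
\end{equation}

Let $P$ be the $L^2$-orthogonal projection onto the closure of the basic forms, and let $\delta_{0,-1}$ be the formal adjoint of $d_{0,1}$.

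\begin{theorem}\label{alvarez}
(In \cite[Theorem 2.1, Corollary 3.5]{Al}) The projection $P$ takes smooth forms to smooth basic forms. If $\eta\in\Omega^{u,0}(M)$ and $P\eta=0$, then $\eta$ lies in the $C^\infty$-closure of $\delta_{0,-1}\Omega^{u,1}(M)$. The form $\kappa_b=P\kappa$ is closed.
\end{theorem}

The basic cohomology class $[\kappa_b]$ is the \textbf{\'Alvarez class}. The leafwise Hodge star sends $\eta\in\Omega^{u,0}(M)$ to $\eta\wedge\chi$ and conjugates $\delta_{0,-1}$ to $\pm d_{0,1}$ (see \cite[(1.13)]{Al}). Taking $\eta=\kappa-\kappa_b$ in the theorem, we obtain $\oo$-valued forms $\zeta_j$ of type $(1,p-1)$ such that
\begin{equation}\label{zeta}
d_{0,1}\zeta_j\longrightarrow(\kappa-\kappa_b)\wedge\chi\quad\text{uniformly}.
\end{equation}

\subsection{The twisted differential and the basic signature}

On basic forms, let $\td=d-\frac12\kappa_b\wedge$, let $\widetilde\delta$ be its formal adjoint, and put $\widetilde\Delta=\td\,\widetilde\delta+\widetilde\delta\,\td$. We write $\Hh^k$ for the kernel of $\widetilde\Delta$ on $\Omega^k(M,\F)$.

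\begin{theorem}\label{hodge}
(In \cite[Proposition 2.3, Theorem 3.1]{HabRic2}; see also \cite{EK}) The space $\Hh^k$ is finite-dimensional, $\bs\Hh^k=\Hh^{q-k}$, and the space of $\td$-closed basic $k$-forms is $\Hh^k\oplus\td\,\Omega^{k-1}(M,\F)$.
\end{theorem}

When $q=2\ell$, the operator $\bigstar=i^{k(k-1)+\ell}\,\bs$ on complex basic $k$-forms defines an involution of $\bigoplus_k\Hh^k\otimes\mathbb{C}$.

\begin{definition}
(In \cite{HabRic2}) The \textbf{basic signature} $\sigma(M,\F)$ is the dimension of the $+1$ eigenspace of this involution minus the dimension of its $-1$ eigenspace.
\end{definition}

Thus $\sigma(M,\F)$ is the trace of $\bigstar$. Only $k=\ell$ contributes to the trace, and there $\bigstar=i^{\ell^2}\bs$ with $\bs$ real. If $\ell$ is odd, the trace is both real and purely imaginary, so $\sigma(M,\F)=0$. If $\ell$ is even, $\bs$ is an isometric involution of $\Hh^\ell$ with orthogonal eigenspaces $\Hh^+$ and $\Hh^-$, and
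\[
\sigma(M,\F)=b^+(\F)-b^-(\F),\qquad b^\pm(\F)=\dim\Hh^\pm .
\]

\subsection{Foliated maps and the known invariance theorem}

A smooth map $f:M\to M'$ is \textbf{foliated} if $f_*L\subset L'$. Such a map pulls basic forms back to basic forms and $\I'$ into $\I$, hence $\I'^{\,k}$ into $\I^k$. It is a \textbf{foliated homotopy equivalence} if there is a foliated map $g:M'\to M$ such that $g\circ f$ and $f\circ g$ are joined to the identity maps by continuous homotopies through foliated maps. Our goal is a new proof of the following result.

\begin{theorem}\label{HRthm}
(In \cite[Theorem 3.19]{HR}; in \cite{BenRA} for taut foliations) If $f:(M,\F)\to(M',\F')$ is a foliated homotopy equivalence and the codimension is even, then $\sigma(M,\F)=\pm\sigma(M',\F')$, with the plus sign when $f$ preserves the transverse orientation and the minus sign otherwise.
\end{theorem}

The meaning of the orientation condition is spelled out in Definition \ref{signdef} and Remark \ref{signrem}.

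Suppose that $\dim M=\dim M'=n$ and that an isomorphism of flat bundles $f^*\oo'\cong\oo$ is given. The \textbf{degree} of $f$ is then defined by
\[
\int_Mf^*\xi=\deg f\int_{M'}\xi\qquad\text{for all $\oo'$-valued $n$-forms }\xi .
\]
When we say that $f$ has \textbf{nonzero degree}, these two assumptions are included. Every smooth homotopy equivalence has nonzero degree. Indeed, it induces isomorphisms on cohomology with coefficients in flat real line bundles $E$. By Poincar\'e duality, $H^k(M;E)$ vanishes for $k>n$, and $H^n(M;E)\ne0$ exactly when $E\cong\oo$, in which case integration identifies this group with $\mathbb{R}$.

\section{Invariance of the \'Alvarez class and the basic signature}\label{main}

\subsection{The leafwise Jacobian and the \'Alvarez class}

In this subsection, $\F$ and $\F'$ have the same codimension $q$, and $f:(M,\F)\to(M',\F')$ is a foliated map of nonzero degree.

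\begin{lemma}\label{stokes}
For every $\beta\in\Omega^{q-1}(M,\F)$,
\begin{equation}\label{stokesf}
\int_M(d\beta-f^*\kappa_b'\wedge\beta)\wedge f^*\chi'=0 .
\end{equation}
In particular, taking $f=\mathrm{Id}$,
\begin{equation}\label{stokesid}
\int_M(d\beta-\kappa_b\wedge\beta)\wedge\chi=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta_j$ be the forms of \eqref{zeta} on $M'$. By \eqref{rummler},
\[
d(\chi'+\zeta_j)\equiv d_{0,1}\zeta_j-\kappa'\wedge\chi'\pmod{\I'^{\,2}} .
\]
Since $\beta\in\I^{q-1}$, $d\beta\in\I^q$ and $\I^{q+1}=0$, we have $\beta\wedge f^*\I'^{\,2}=0$ and $d\beta\wedge f^*\zeta_j=0$. Hence
\[
d\bigl(\beta\wedge f^*(\chi'+\zeta_j)\bigr)
=d\beta\wedge f^*\chi'+(-1)^{q-1}\beta\wedge f^*(d_{0,1}\zeta_j-\kappa'\wedge\chi').
\]
The left side has integral zero. By \eqref{zeta}, the right side converges uniformly to the integrand of \eqref{stokesf}.
\end{proof}

The \textbf{leafwise Jacobian} of $f$ is the smooth function $\rho$ on $M$ defined by $f^*\chi'\equiv\rho\chi\pmod{\I}$.

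\begin{proposition}\label{jacobian}
The basic function $r=P\rho$ vanishes nowhere, and
\begin{align}
dr&=r\,(\kappa_b-f^*\kappa_b'),\label{ode}\\
\int_Mr\,f^*\omega\wedge\chi&=\deg f\int_{M'}\omega\wedge\chi'
\qquad\text{for all }\omega\in\Omega^q(M',\F').\label{change}
\end{align}
In particular, $\kappa_b-f^*\kappa_b'=d\log|r|$, so that $f^*[\kappa_b']=[\kappa_b]$.
\end{proposition}

\begin{proof}
Any basic $q$-form on $M$ can be written $\tau=h\nu$ with $h$ a basic function. Therefore
\begin{equation}\label{replace}
\int_M\tau\wedge f^*\chi'=\langle h,\rho\rangle=\langle h,r\rangle=\int_Mr\,\tau\wedge\chi .
\end{equation}
Taking $\tau=f^*\omega$ gives \eqref{change}.

Let $\beta\in\Omega^{q-1}(M,\F)$. By \eqref{stokesf} and \eqref{replace},
\[
\int_M(r\,d\beta-r\,f^*\kappa_b'\wedge\beta)\wedge\chi=0,
\]
while \eqref{stokesid} applied to $r\beta$ reads
\[
\int_M(dr\wedge\beta+r\,d\beta-r\,\kappa_b\wedge\beta)\wedge\chi=0 .
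\]
Subtracting, we find $\int_M\eta\wedge\beta\wedge\chi=0$ for the basic one-form $\eta=dr-r(\kappa_b-f^*\kappa_b')$. The choice $\beta=\bs\eta$ gives $\eta=0$, which is \eqref{ode}.

Along any smooth path, \eqref{ode} is a homogeneous linear differential equation for $r$. If $r$ had a zero, it would therefore vanish on all of $M$. This contradicts \eqref{change} for $\omega=\nu'$, whose right side is $\deg f\cdot\Vol(M')\neq0$.
\end{proof}

\begin{definition}\label{signdef}
Let $\varepsilon(f)=\pm1$ be the sign of $r\deg f$. By \eqref{change}, it is the sign of $\int_M|r|\,f^*\nu'\wedge\chi$. We say that $f$ \textbf{preserves the transverse orientation} if $\varepsilon(f)=1$.
\end{definition}

\begin{remark}\label{signrem}
\upshape
If $f^*\nu'$ is a nonnegative multiple of $\nu$ at each point, then $\varepsilon(f)=1$. This applies to the identity map between any two bundle-like metrics. Since \eqref{ode} and \eqref{change} determine $r$, we have $r_{f_2\circ f_1}=r_{f_1}\,f_1^*r_{f_2}$. So $\varepsilon$ is multiplicative, and hence independent of the metrics.

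It is also the sign used in \cite{HR}. There the metrics are chosen with $\kappa_b=f^*\kappa_b'$, and the sign is that of the constant $\lambda$ in $f^*\nu'=\lambda\nu+(d-\kappa_b\wedge)\varphi$, with $\varphi$ basic. For such metrics $r$ is constant, and \eqref{stokesid} and \eqref{change} give $r\lambda\Vol(M)=\deg f\cdot\Vol(M')$.
\end{remark}

\subsection{Invariance of the basic signature}

Let $q=2\ell$ with $\ell$ even. On the space $Z$ of $\td$-closed basic $\ell$-forms, consider the symmetric bilinear form
\[
A(\alpha,\beta)=\int_M\alpha\wedge\beta\wedge\chi=\langle\alpha,\bs\beta\rangle .
\]
The next lemma is the usual consequence of Hodge theory; compare \cite[Lemma 3.3]{HR}.

\begin{lemma}\label{inertia}
The number $b^\pm(\F)$ is the largest dimension of a subspace of $Z$ on which $\pm A$ is positive definite.
\end{lemma}

\begin{proof}
For $\alpha\in Z$ and $\gamma\in\Omega^{\ell-1}(M,\F)$, the Leibniz rule gives $\td\gamma\wedge\alpha=(d-\kappa_b\wedge)(\gamma\wedge\alpha)$. Thus $A(\td\gamma,\alpha)=0$ by \eqref{stokesid}. By Theorem \ref{hodge}, each $\alpha\in Z$ is $\alpha^++\alpha^-+\td\gamma$ with uniquely determined $\alpha^\pm\in\Hh^\pm$, and so
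\[
A(\alpha,\alpha)=\|\alpha^+\|^2-\|\alpha^-\|^2 .
\]
Hence $\pm A$ is positive definite on $\Hh^\pm$, and $\alpha\mapsto\alpha^\pm$ is injective on every subspace where $\pm A$ is positive definite.
\end{proof}

\begin{theorem}\label{mainthm}
Let $(M,\F)$ and $(M',\F')$ be transversally oriented Riemannian foliations of closed connected manifolds, with arbitrary bundle-like metrics. Suppose that $f:M\to M'$ and $g:M'\to M$ are foliated maps of nonzero degree. Then the codimensions agree, and $f^*[\kappa_b']=[\kappa_b]$. If the codimension is even, then
\[
\sigma(M,\F)=\varepsilon(f)\,\sigma(M',\F').
\]
\end{theorem}

\begin{proof}
Since $\int_Mf^*(\nu'\wedge\chi')\ne0$, the basic $q'$-form $f^*\nu'$ is not zero, and so $q'\le q$. Using $g$, we get $q=q'$. Proposition \ref{jacobian} now applies to both maps, and it gives $f^*[\kappa_b']=[\kappa_b]$.

Let $q=2\ell$. Both signatures vanish when $\ell$ is odd, so assume that $\ell$ is even. For a basic form $\alpha$ on $M'$, put $\Phi\alpha=|r|^{1/2}f^*\alpha$. By \eqref{ode},
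\[
\td\,\Phi\alpha
=|r|^{1/2}\Bigl(d+\tfrac12(\kappa_b-f^*\kappa_b')\wedge{}-\tfrac12\kappa_b\wedge\Bigr)f^*\alpha
=\Phi\,\td'\alpha ,
\]
so $\Phi$ maps $Z'$ into $Z$. Write $\varepsilon=\varepsilon(f)$. For $\alpha\in Z'$, \eqref{change} gives
\[
A(\Phi\alpha,\Phi\alpha)=\int_M|r|\,f^*(\alpha\wedge\alpha)\wedge\chi
=\varepsilon\,|\deg f|\,A'(\alpha,\alpha).
\]
Thus $\Phi$ maps any subspace on which $\pm A'$ is positive definite injectively onto one on which $\pm\varepsilon A$ is positive definite. By Lemma \ref{inertia},
\[
b^{\varepsilon}(\F)\ge b^+(\F'),\qquad b^{-\varepsilon}(\F)\ge b^-(\F').
\]
Adding these, $b^+(\F)+b^-(\F)\ge b^+(\F')+b^-(\F')$. The same argument for $g$ gives the opposite inequality. Both displayed inequalities are therefore equalities, and their difference is $\varepsilon\,\sigma(M,\F)=\sigma(M',\F')$.
\end{proof}

\begin{corollary}
The basic signature does not depend on the bundle-like metric or on the transverse Riemannian structure, and Theorem \ref{HRthm} holds.
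\end{corollary}

\begin{proof}
For the first statement, apply Theorem \ref{mainthm} to $f=g=\mathrm{Id}$ with two different bundle-like metrics; here $\varepsilon(f)=1$. For the second, a foliated homotopy equivalence and its foliated homotopy inverse are ordinary homotopy equivalences, so both have nonzero degree.
\end{proof}

\end{document}
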